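\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\U}{\mathrm U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1 --}}

\begin{document}
\title{Sharp error estimates for the particle approximation\\ of extensive-rank HCIZ integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The high-dimensional limit of the Harish-Chandra--Itzykson--Zuber (HCIZ) integral is given by Matytsin's variational problem. Maillard and Mourrat proposed a particle scheme for its value $J$, and proved convergence, in an iterated limit and without a rate, for compactly supported boundary densities in $L^3$. We prove that the scheme converges for all boundary measures with finite second moment, with or without regularization. For compactly supported measures of finite entropy, the error with $N$ particles is $O(1/N)$, with an optimal dependence on the entropy. For $L^3$ densities and $T$ time steps, the computed value is $J+a/T^2-b_N/N+o(T^{-2}+N^{-1})$, and we identify $a$ and $b_N$. For densities that are positive on an interval, this proves the error model suggested by their experiments, except that the $1/N$ term can have either sign. For disconnected supports the model can fail. We deduce that the HCIZ limit can be computed to within $O(\log N/N)$ uniformly over all spectra in a bounded interval, atoms included. We also settle their conjecture on a formulation in terms of quantile functions.
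\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{Asymptotics of the HCIZ integral}

\subsubsection{Notation and definition}

\noindent\textbf{Notation --}
We write $\cP(S)$ for the probability measures on $S\subseteq\R$, $\cP_2(\R)$ for those with finite second moment, and $\U[u,u']$ for the uniform law on $[u,u']$. We set $\log_\pm=\max(\pm\log,0)$, and $\{u\}$ is the fractional part of $u$. For a measure $\mu$ of mass $m$ and $\omega\in(0,m)$, let
\[
F_\mu(x)=\mu((-\infty,x]),\qquad Q_\mu(\omega)=\inf\{x:F_\mu(x)\ge\omega\},\qquad \Sigma(\mu)=\iint\log|x-y|\rd\mu(x)\rd\mu(y).
\]
The entropy is $\Ent(\mu)=\int\rho\log_+\rho$ if $\mu$ has a density $\rho$, and $+\infty$ otherwise. For $\eps\ge0$, $\mu^\eps$ is the measure with quantile function $Q_\mu(\omega)+\eps\omega$. The index $j$ always ranges over $\{0,1\}$, and $\rho_j$ is the density of $\mu_j$ when it exists. Constants $C_K$ depend only on $K$.

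\head{Definition}
For real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrices $A,B$ of size $d$, the HCIZ integral~\cite{HC,IZ} is
\[
I_d(A,B)=\frac{2}{\beta d^2}\log\int\exp\Big\{\frac{\beta d}{2}\operatorname{Tr}[OAO^\dagger B]\Big\}\rd O,
\]
where $\mathrm dO$ is the Haar probability measure on the orthogonal or unitary group.

\subsubsection{Matytsin's solution}

A pair $(\rho,v)$ is admissible from $\mu_0$ to $\mu_1$ if $\rho(t,\cdot)$ is a probability density for each $t\in(0,1)$, $\rho v$ is integrable, $\partial_t\rho+\partial_x(\rho v)=0$ weakly, and $\rho(t,x)\rd x$ tends weakly to $\mu_j$ as $t\to j$. Set
\begin{equation}\label{eq:J}
J=J(\mu_0,\mu_1)=\inf_{(\rho,v)\text{ admissible}}\ \frac12\int_0^1\!\!\int_\R\Big(v^2+\frac{\pi^2}{3}\rho^2\Big)\rho\rd x\rd t .
\end{equation}
We use the following known results. For part (b), see \cite[Theorem~2.1 and Section~2.2]{G}, which relies on \cite{Bi}.

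\begin{theorem}[\cite{Ma,GZ,G}]\label{thm:known}
Let $\mu_0,\mu_1$ be compactly supported probability measures. If $A_d,B_d$ have bounded norms and their spectral measures tend to $\mu_0,\mu_1$, then $I_d(A_d,B_d)$ tends to a limit $I(\mu_0,\mu_1)$. Suppose also that $\Sigma(\mu_0)$ and $\Sigma(\mu_1)$ are finite.

(a) We have $J(\mu_0,\mu_1)=-\frac34+\frac12\sum_j\big[\int x^2\rd\mu_j-\Sigma(\mu_j)\big]-I(\mu_0,\mu_1)$.

(b) There is a unique minimizer $(\rho,v)$ in eq.~\eqref{eq:J}. The measure $\rho(t,x)\rd x$ is the law of $(1-t)\mathsf x_0+t\mathsf x_1+\sqrt{t(1-t)}\,\mathsf s$, where $\mathsf x_j$ is a bounded operator of law $\mu_j$ and $\mathsf s$ is semicircular and free from $(\mathsf x_0,\mathsf x_1)$. The function $\rho(t,\cdot)^3$ is Lipschitz, locally uniformly in $t$, so $\rho$ is continuous on $(0,1)\times\R$. On the bounded open set $\Omega=\{\rho>0\}$, the pair $(\rho,v)$ is smooth and $\partial_tv+v\partial_xv=\pi^2\rho\,\partial_x\rho$.
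\end{theorem}

We denote by $Z(t,\cdot)$ the quantile function of the optimal $\rho(t,\cdot)$, and set $R(t,\omega)=\rho(t,Z(t,\omega))$.

\subsubsection{The discretization scheme}

We recall the scheme of Maillard and Mourrat~\cite{MM}. Let $N\ge2$, $h=1/(N+1)$ and $\eps\ge0$. Consider $H^1$ paths $x_1(t)\le\dots\le x_N(t)$ with $x_i(j)=Q_{\mu_j}(ih)$, and write $g_i=x_{i+1}-x_i$ for the gaps. Then
\begin{equation}\label{eq:JN}
J_{N,\eps}(\mu_0,\mu_1)=\inf_x\ \frac1{2N}\int_0^1\Big[\sum_{i=1}^N\dot x_i^2+\frac{\pi^2}{3}\sum_{i=1}^{N-1}\Big(\frac{g_i}{h}+\eps\Big)^{-2}\Big]\rd t .
\end{equation}
The paths in \cite{MM} are $C^1$, which gives the same value by Lemma~\ref{lem:discrete}.

For even $T$, the time grid of \cite[Section~2.2]{MM} is $t_k=2k^2/T^2$ and $t_{T-k}=1-t_k$ for $0\le k\le T/2$. The fully discrete value $J^T_{N,\eps}$ is obtained by taking paths that are affine between grid points, and by applying the trapezoidal rule to the second term in eq.~\eqref{eq:JN}. We abbreviate $J_N=J_{N,0}$ and $J_N^T=J^T_{N,0}$.

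\subsubsection{Related literature}

\noindent\textbf{Previous results --}
The main theorem of \cite{MM} states that
\[
\lim_{\eps\to0}\liminf_{N\to\infty}J_{N,\eps}=\lim_{\eps\to0}\limsup_{N\to\infty}J_{N,\eps}=J
\]
when $\mu_0,\mu_1$ have compactly supported densities in $L^3$. To our knowledge this is the only convergence result for the scheme. That paper raises three further questions. It suggests that the $L^3$ assumption can be weakened. On numerical evidence, it proposes the error model
\begin{equation}\label{eq:model}
J^T_N=J+\frac a{T^2}-\frac bN+o(T^{-2})+o(N^{-1}),\qquad a,b>0
\end{equation}
\cite[Appendix~B.2]{MM}. Finally, it conjectures a formula for $J$ in terms of quantile functions \cite[Section~3.4]{MM}. We answer all three.

\head{Mean-field games}
Eq.~\eqref{eq:J} is also a one-dimensional planning problem for a first-order mean-field game. In that setting, essentially the same particle functional was introduced in \cite{DDGR}, and another Lagrangian scheme is analyzed in \cite{Sa}. We use the convexity in time of internal energies along optimal paths, which goes back to \cite{LS,GS} and, for particles, to \cite{DDGR}. The regularity of the flow and of the free boundary is studied in \cite{CMP,Mu} under assumptions on the boundary densities. Our estimates require no regularity near the free boundary.

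\subsection{Main results}

Our first result covers every pair of measures with finite second moments, including those for which $J$ is infinite.

\begin{theorem}[Convergence]\label{thm:conv}
Let $\mu_0,\mu_1\in\cP_2(\R)$, and let $\eps_N\ge0$ tend to $0$. Then
\[
\lim_{N\to\infty}J_{N,\eps_N}(\mu_0,\mu_1)=J(\mu_0,\mu_1).
\]
The limit is finite if and only if $\Sigma(\mu_0)$ and $\Sigma(\mu_1)$ are finite. In that case the discrete minimizers, viewed as functions $X^N(t,\omega)=x_{\lceil N\omega\rceil}(t)$, converge to $Z$ in $H^1(0,1;L^2(0,1))$.
\end{theorem}

\begin{theorem}[Rate of convergence]\label{thm:rate}
Let $\mu_0,\mu_1\in\cP([-K,K])$.

(i) If both measures have finite entropy, then
\[
|J_N-J|\le C_K\,\frac{1+\Ent(\mu_0)+\Ent(\mu_1)}{N}.
\]

(ii) If $M_3=\|\rho_0\|_3^3+\|\rho_1\|_3^3$ is finite, then for all $N$, $T$ and $\eps\in[0,1]$,
\[
0\le J_N^T-J_N\le\frac{\pi^2M_3}{3T^2},\qquad |J^T_{N,\eps}-J|\le C_K(1+M_3)\Big(\frac1N+\frac1{T^2}+\eps\Big).
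\]
\end{theorem}

To describe the leading error terms, let $\alpha_-(t)=Z(t,0+)$ and $\alpha_+(t)=Z(t,1-)$ be the extreme edges of the optimal density, and set
\[
E(\omega)=\frac12\int_0^1\big[(\partial_tZ)^2+\pi^2R^2\big](t,\omega)\rd t,\qquad \tau(t)=\min(t,1-t).
\]

\begin{theorem}[Error expansion]\label{thm:exp}
Let $\mu_0,\mu_1$ be compactly supported probability measures of finite entropy.

(i) The edges $\alpha_\pm$ belong to $H^1(0,1)$. The function $E$ agrees almost everywhere with a function of bounded variation, and $\mathrm dE\ll\mathrm dQ_{\mu_0}+\mathrm dQ_{\mu_1}$ on $(0,1)$. We have $J_N=J-b_N/N+o(1/N)$, where
\[
b_N=b+\int_{(0,1)}\Big(\frac12-\{(N+1)\omega\}\Big)\rd E(\omega),\qquad b=\frac14\int_0^1(\dot\alpha_-^2+\dot\alpha_+^2)\rd t-J .
\]
If each $\rho_j$ is almost everywhere positive on an interval and zero outside it, then $b_N\to b$.

(ii) If moreover $\rho_0,\rho_1\in L^3$, then, as $N$ and $T$ tend to infinity at arbitrary relative speeds,
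\[
J_N^T=J+\frac a{T^2}-\frac{b_N}N+o(T^{-2})+o(N^{-1}),
\]
where
\[
a=\frac{\pi^2}3\iint_\Omega\tau(t)\,\rho^3\big[\pi^2(\partial_x\rho)^2+2(\partial_xv)^2\big]\rd x\rd t\in(0,\infty).
\]
\end{theorem}

Although $J$ may be infinite, $I$ is always finite, and the scheme computes it at a uniform rate.

\begin{corollary}[Arbitrary spectra]\label{cor:all}
Let $\mu_0,\mu_1\in\cP([-K,K])$ be arbitrary, let $T\ge N^{3/2}$, and set $y_{i,j}=Q_{\mu_j}(ih)+ih/N$. Then
\[
\widehat I=-\frac34+\frac12\sum_j\Big[h\sum_iy_{i,j}^2-h^2\sum_{i\ne k}\log|y_{i,j}-y_{k,j}|\Big]-J^T_{N,1/N}(\mu_0,\mu_1)
\]
satisfies $|\widehat I-I(\mu_0,\mu_1)|\le C_K\log N/N$.
\end{corollary}

The conjectured quantile formulation holds exactly when both supports are intervals; see Proposition~\ref{prop:alt}.

\subsection{Discussion and consequences}

\noindent\textbf{1. Semicircular laws --}
Let $\mu_0=\mu_1$ be semicircular with variance $\theta$. The optimal density is semicircular~\cite{BBMP}, with variance $\sigma(t)^2=\theta+ct(1-t)$, where $c=\sqrt{1+4\theta^2}-2\theta$. Here $\alpha_\pm=\pm2\sigma$, $J=\frac12\int(\dot\sigma^2+\frac1{4\sigma^2})$ and $\frac1{4\sigma^2}=\dot\sigma^2+c$. Therefore
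\[
b=J-c,\qquad J=\theta-\frac12\sqrt{1+4\theta^2}+\frac12\log\frac{1+\sqrt{1+4\theta^2}}{2\theta}.
\]
For $\theta=0.01$ this gives $b\simeq0.83$, consistent with the error of about $10^{-4}$ at $N\simeq10^4$ reported in \cite{MM}. For $\theta=1$ it gives $b\simeq-0.11$. So the rate $1/N$ is attained, and $b$ can have either sign.

\head{2. Disconnected supports}
Take $\mu_j=\frac13\U[0,1]+\frac23\U[L+jc,L+jc+1]$ with $c\ge0$. The minimizers for the two separate blocks are bounded, and the action in Lemma~\ref{lem:lag} is additive in $\omega$. For large $L$, the minimizer is therefore their juxtaposition. The translation by $c$ adds $c^2/2$ to $E$ on $(1/3,1)$, so we can choose $c$ such that $E$ has a jump $\delta\neq0$ at $1/3$. Elsewhere $\mathrm dE$ is absolutely continuous, and hence
\[
b_N=b+\big(\tfrac12-\{\tfrac{N+1}3\}\big)\delta+o(1).
\]
Thus eq.~\eqref{eq:model} fails. Along $N=2^k$, the Richardson extrapolation $2J_N-J_{N/2}$ used in \cite{MM} still has an error $\pm4\delta/(3N)+o(1/N)$.

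\head{3. Role of the assumptions}
The dependence on the entropy in Theorem~\ref{thm:rate}(i) is optimal. Let $\mu=\U[0,1]$ and $\mu'=h\sum_{i=1}^{N+1}\U[ih-e^{-M}h,ih]$, so that $\Ent(\mu')=M$. These measures have the same quantiles at the points $ih$, so the scheme cannot distinguish them. In passing from $\Sigma(\mu)$ to $\Sigma(\mu')$, each diagonal pair of cells contributes $-Mh^2$, and each pair $i\ne k$ contributes $O(h^2|i-k|^{-2})$. By Theorem~\ref{thm:known}(a) and Lemma~\ref{lem:I}, $J(\mu',\mu')-J(\mu,\mu)=Mh+O(h)$, uniformly in $M$.

The $L^3$ assumption is necessary in Theorem~\ref{thm:rate}(ii). Indeed, the trapezoidal weight of $t=0$ is $T^{-2}$. By Fatou's lemma, $J_N^T\to\infty$ as $N\to\infty$ at fixed $T$ whenever $\mu_0$ has no density in $L^3$.

\head{4. Open points}
We do not know whether the logarithm in Corollary~\ref{cor:all} can be removed by a better choice of boundary points. We also do not identify the term following $b_N/N$.

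\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects properties of $J$ and of the discrete minimizers. In Section~\ref{sec:particles} we bound $J_N$ above and below by values of $J$ at nearby boundary measures. Matytsin's formula then reduces the error analysis to estimates at times $0$ and $1$. Section~\ref{sec:exp} identifies $b_N$, Section~\ref{sec:time} treats the time discretization, and Section~\ref{sec:alt} deals with the quantile formulation.

\section{Preliminary results}\label{sec:prelim}

\subsection{Lagrangian formulation}

Let $\cM_m$ be the set of measures of mass $m>0$ with finite second moment. Eq.~\eqref{eq:J} defines $J$ on $\cM_m\times\cM_m$ as well, using densities of mass $m$. The action is convex in $(\rho,\rho v)$ and the constraints are linear. Hence
\begin{equation}\label{eq:convex}
J\Big(\frac{\mu_0+\nu_0}2,\frac{\mu_1+\nu_1}2\Big)\le\frac12J(\mu_0,\mu_1)+\frac12J(\nu_0,\nu_1),
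\end{equation}
even when the two pairs have different masses.

For a nondecreasing $Q\in L^2(0,m)$, let $V(Q)=\frac{\pi^2}6\int_0^m(Q')^{-2}$, where $Q'$ is the almost everywhere derivative. If $\mu$ has a density $\rho$, then $1/Q_\mu'=\rho\circ Q_\mu$ almost everywhere. Otherwise $Q'_\mu$ vanishes on a set of positive measure. So $V(Q_\mu)$ equals $\frac{\pi^2}6\int\rho^3$ in the first case and $+\infty$ in the second. In particular, $V$ is convex and lower semicontinuous on $L^2$. Similarly, $\Ent(\mu)=\int\log_+(1/Q_\mu')$.

\begin{lemma}\label{lem:lag}
For $\mu_0,\mu_1\in\cM_m$, $J(\mu_0,\mu_1)$ is the infimum of
\[
\cA(Y)=\int_0^1\Big[\frac12\|\partial_tY(t)\|_{L^2}^2+V(Y(t))\Big]\rd t
\]
over $Y\in H^1(0,1;L^2(0,m))$ with $Y(t)$ nondecreasing and $Y(j)=Q_{\mu_j}$. When finite, the infimum is attained at a unique path $Z$. Moreover, $J$ is lower semicontinuous for the Wasserstein distance $W_2$.
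\end{lemma}

\begin{proof}
The map $\mu\mapsto Q_\mu$ is an isometry from $W_2$ into $L^2$. By \cite[Theorems~8.2.1 and~8.3.1]{AGS}, a solution of the continuity equation with finite kinetic energy, started in $\cM_m$, is an absolutely continuous curve for $W_2$ with speed at most $\|v\|_{L^2(\rho)}$. Conversely, every such curve has a velocity field for which equality holds.

This proves the identity, except that eq.~\eqref{eq:J} requires a density at every $t\in(0,1)$. To ensure this, replace $Y$ by $Y+\eta t(1-t)\omega$, which does not increase $V$, and let $\eta\to0$. The functional $\cA$ is convex and lower semicontinuous on $H^1(0,1;L^2)$, hence weakly lower semicontinuous. For fixed endpoints it is also coercive and strictly convex. The other claims follow by weak compactness.
\end{proof}

\subsection{Dependence on the boundary measures}

For $\mu\in\cM_m$, let $\bar\mu$ be the probability measure with quantile function $m^{-1/2}Q_\mu(m\omega)$. Rescaling $\cA$ gives $J(\mu_0,\mu_1)=m^2J(\bar\mu_0,\bar\mu_1)$. We accordingly define $I(\mu_0,\mu_1)=m^2I(\bar\mu_0,\bar\mu_1)$, which is symmetric in its arguments.

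Wasserstein estimates like the first one below are standard; see \cite[Section~2]{BGH}. The second estimate involves a weaker distance, which we need in Section~\ref{sec:exp}.

\begin{lemma}\label{lem:I}
For compactly supported $\mu,\mu',\nu\in\cM_m$, the difference $|I(\mu,\nu)-I(\mu',\nu)|$ is at most
\[
\|Q_\nu\|_2\,\|Q_\mu-Q_{\mu'}\|_2,\qquad\text{and at most}\qquad 3\|Q_\nu\|_\infty\sup_x\Big|\int_{-\infty}^x(F_\mu-F_{\mu'})\Big|.
\]
In particular, $I$ extends continuously to $\cM_m\times\cM_m$.
\end{lemma}

\begin{proof}
By scaling we may take $m=1$. The function $z\mapsto I_d(\operatorname{diag}z,B)$ is convex and symmetric on $\R^d$. Its $i$-th partial derivative is $\gamma_i/d$, where $\gamma_i$ is a Gibbs average of $(O^\dagger BO)_{ii}$. Thus $\sum\gamma_i^2\le\operatorname{Tr}B^2$ and $|\gamma_i|\le\|B\|$. By convexity and symmetry, $\gamma$ is nondecreasing in $i$ whenever $z$ is.

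Integrate the gradient along the segment between two ordered vectors $z,z'$. The Cauchy--Schwarz inequality gives the finite-dimensional form of the first bound. Summation by parts gives the bound $3\|B\|\max_k|d^{-1}\sum_{i\le k}(z_i-z_i')|$. Take the quantiles of $\mu,\mu',\nu$ as eigenvalues and let $d\to\infty$. The latter bound becomes $3\|Q_\nu\|_\infty\sup_\omega|\int_0^\omega(Q_\mu-Q_{\mu'})|$. We conclude with the identity $\int_0^\omega Q_\mu=\sup_x(\omega x-\int_{-\infty}^xF_\mu)$.
\end{proof}

\begin{lemma}\label{lem:formula}
For all $\mu_0,\mu_1\in\cM_m$, we have in $[0,+\infty]$
\begin{equation}\label{eq:formula}
J(\mu_0,\mu_1)=\frac{m^2}2\log m-\frac{3m^2}4+\frac12\sum_j\Big[\int x^2\rd\mu_j-\Sigma(\mu_j)\Big]-I(\mu_0,\mu_1).
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $m=1$. Let $\mu_{j,\eta}$ have quantile function $Q_{\mu_j}(\eta+(1-2\eta)\omega)+\eta\omega$. It has compact support and a bounded density, so Theorem~\ref{thm:known}(a) applies. It also tends to $\mu_j$ in $W_2$ as $\eta\to0$.

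Applying the same transformation to paths gives $J(\mu_{0,\eta},\mu_{1,\eta})\le(1-2\eta)^{-3}J$. With lower semicontinuity, $J(\mu_{0,\eta},\mu_{1,\eta})\to J$. Next, $\Sigma$ is upper semicontinuous for $W_2$, while
\[
\Sigma(\mu_{j,\eta})\ge(1-2\eta)^{-2}\iint_{[\eta,1-\eta]^2}\log|Q_{\mu_j}(\omega)-Q_{\mu_j}(\omega')|\rd\omega\rd\omega'\longrightarrow\Sigma(\mu_j).
\]
So $\Sigma(\mu_{j,\eta})\to\Sigma(\mu_j)$. The remaining terms are continuous.
\end{proof}

Let $Hf(x)=\mathrm{p.v.}\int f(y)(x-y)^{-1}\rd y$. We write $H\mu$ for the transform of the density of $\mu$. We use Zygmund's inequality \cite[Theorem~2]{CZ}: for $f$ supported in $[-K,K]$,
\begin{equation}\label{eq:zyg}
\int_{-K}^K|Hf|\le C_K\Big(1+\int|f|\log_+|f|\Big).
\end{equation}
We say that densities $f_n$ on $[-K,K]$ converge to $f$ \emph{in $L\log L$} if $f_n\to f$ in $L^1$ and the functions $f_n\log_+f_n$ are uniformly integrable. In that case $Hf_n\to Hf$ in $L^1(-K,K)$. To see this, apply eq.~\eqref{eq:zyg} to $M(f_n-f)$, let $n\to\infty$ using Vitali's theorem, and then let $M\to\infty$.

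\begin{lemma}[Stability]\label{lem:stab}
(i) Let $\mu_0,\mu_1,\nu_0,\nu_1\in\cM_m$ have finite entropy and support in $[-K,K]$. With $\phi_j=F_{\nu_j}-F_{\mu_j}$,
\[
|J(\nu_0,\nu_1)-J(\mu_0,\mu_1)|\le\sum_j\bigg(\Big|\int\phi_j\cdot\big(x-\tfrac12H\mu_j-\tfrac12H\nu_j\big)\rd x\Big|+3K\sup_x\Big|\int_{-K}^x\phi_j\Big|\bigg).
\]
(ii) Let $\mu_j^n,\nu_j^n\in\cM_{m_n}$ be as in (i), with densities that both converge to $\rho_j$ in $L\log L$. Suppose that $s_n>0$ and $(F_{\nu_j^n}-F_{\mu_j^n})/s_n\to\psi_j$ weakly-$*$ in $L^\infty(-K,K)$. Then
\[
\limsup_{n\to\infty}\frac{|J(\nu_0^n,\nu_1^n)-J(\mu_0^n,\mu_1^n)|}{s_n}\le\sum_j\int_{-K}^K|\psi_j|\,(4K+|H\rho_j|)\rd x.
\]
\end{lemma}

\begin{proof}
We have $\Sigma(\nu_j)-\Sigma(\mu_j)=\int u_j\rd(\nu_j-\mu_j)$, where $u_j=\log|\cdot|*(\mu_j+\nu_j)$. By smoothing and eq.~\eqref{eq:zyg}, $u_j\in W^{1,1}(-K,K)$ with $u_j'=H\mu_j+H\nu_j$. Integration by parts gives
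\[
\Sigma(\nu_j)-\Sigma(\mu_j)=-\int\phi_j\,(H\mu_j+H\nu_j),\qquad\int x^2\rd(\nu_j-\mu_j)=-2\int x\phi_j .
\]
Part (i) follows from eq.~\eqref{eq:formula} and the second bound of Lemma~\ref{lem:I}. For (ii), divide by $s_n$ and pass to the limit. The Hilbert transforms converge strongly in $L^1$, and the primitives converge uniformly.
\end{proof}

\subsection{Discrete minimizers}

For positive gaps, set $\varrho_i=h/g_i$ and $p_i=\frac{\pi^2}3\varrho_i^3$, with $\varrho_0=\varrho_N=p_0=p_N=0$.

\begin{lemma}\label{lem:discrete}
If a boundary gap vanishes, then $J_N=+\infty$. Otherwise $J_N$ has a unique minimizer. It is smooth, has positive gaps, and satisfies
\begin{equation}\label{eq:EL}
\ddot x_i=(p_i-p_{i-1})/h .
\end{equation}
For all $\mu_0,\mu_1$ and $\eps>0$,
\begin{equation}\label{eq:shift}
J_{N,\eps}(\mu_0,\mu_1)=J_N(\mu_0^\eps,\mu_1^\eps),\qquad J^T_{N,\eps}(\mu_0,\mu_1)=J^T_N(\mu_0^\eps,\mu_1^\eps).
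\end{equation}
\end{lemma}

\begin{proof}
Since $\dot g^2+g^{-2}\ge2|\partial_t\log g|$, the gaps of a path of finite action never vanish. The direct method and strict convexity give a unique minimizer, and eq.~\eqref{eq:EL} is its Euler--Lagrange equation.

We claim that $\min_{i,t}g_i(t)$ is attained at $t\in\{0,1\}$. Suppose it is attained at an interior time, and let $i$ be the smallest minimizing index at that time. Then $p_{i-1}<p_i$ and $p_{i+1}\le p_i$. Thus $\ddot g_i=(p_{i+1}-2p_i+p_{i-1})/h<0$, a contradiction. The same argument applies to $J_N^T$, with second differences in time.

The substitution $x_i\mapsto x_i+\eps ih$ turns $J_{N,\eps}(\mu_0,\mu_1)$ into $J_N(\mu_0^\eps,\mu_1^\eps)$ with the extra constraint $g_i\ge\eps h$. By the claim, the minimizer of the latter problem already satisfies this constraint. The same holds in discrete time.
\end{proof}

\section{Convergence in the number of particles}\label{sec:particles}

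\subsection{Comparison with the continuous problem}

Let $\mu$ be a probability measure without atoms. Set $x_i=Q_\mu(ih)$, $g_0=g_N=+\infty$ and $\ell=h^{1/3}$. We spread the mass $h$ of each particle around it in two ways, both of the form
\[
\mu^*=\frac h2\sum_{i=1}^N\Big(\U\big[x_i-\tfrac12l_i^-,x_i\big]+\U\big[x_i,x_i+\tfrac12l_i^+\big]\Big)\in\cM_{1-h}.
\]
The measure $\check\mu$ corresponds to $l_i^-=g_{i-1}\wedge\ell$ and $l_i^+=g_i\wedge\ell$. The measure $\tilde\mu$ corresponds to $l_i^\pm=l_i:=g_{i-1}\wedge g_i\wedge\ell$; this is the minmod reconstruction of finite-volume methods, with a cap. In both cases the intervals have disjoint interiors. On the cell $\Gamma_i=((i-1)h,ih)$,
\begin{equation}\label{eq:recon}
Q_{\mu^*}\big((i-\tfrac12+u)h\big)=x_i+u\,l_i^\pm\qquad\text{for }0\le\pm u<\tfrac12 .
\end{equation}

\begin{proposition}\label{prop:sandwich}
If $\mu_0,\mu_1$ have no atoms, then
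\[
J(\check\mu_0,\check\mu_1)-2h^{4/3}\le(1-h)J_N(\mu_0,\mu_1)\le J(\tilde\mu_0,\tilde\mu_1).
\]
\end{proposition}

\begin{proof}
Since $1-h=Nh$, the middle term is the minimum of $\int_0^1\big[\frac h2\sum\dot x_i^2+\frac{\pi^2h}6\sum\varrho_i^2\big]\rd t$.

\emph{Upper bound.} Given a path $Y$ from $\tilde\mu_0$ to $\tilde\mu_1$, let $x_i(t)$ be the average of $Y(t)$ over $\Gamma_i$. By eq.~\eqref{eq:recon}, $x$ has the required endpoints. Jensen's inequality gives $h\sum\dot x_i^2\le\|\partial_tY\|_2^2$. Let $\Lambda(\omega)=(1-|\omega|/h)_+$. As $Y(t)$ is nondecreasing,
\[
g_i=\frac1h\int_{\Gamma_i}\big[Y(t,\omega+h)-Y(t,\omega)\big]\rd\omega\ge\int\partial_\omega Y\,\Lambda(\omega-ih)\rd\omega .
\]
Jensen's inequality now gives $h\varrho_i^2\le\int(\partial_\omega Y)^{-2}\Lambda(\omega-ih)\rd\omega$. We sum over $i$ and use $\sum_i\Lambda(\cdot-ih)\le1$.

\emph{Lower bound.} Given a discrete path of finite action, define $Y(t)$ by eq.~\eqref{eq:recon} with the lengths of $\check\mu$, using the positions at time $t$. Consider the interval between the midpoints of $\Gamma_i$ and $\Gamma_{i+1}$, at almost every time. If $g_i<\ell$, then $\partial_tY$ interpolates linearly between $\dot x_i$ and $\dot x_{i+1}$. If $g_i\ge\ell$, it equals $\dot x_i$ on the first half and $\dot x_{i+1}$ on the second. In both cases $\int(\partial_tY)^2\le\frac h2(\dot x_i^2+\dot x_{i+1}^2)$ on this interval. Moreover $(\partial_\omega Y)^{-2}\le\varrho_i^2+h^2/\ell^2$ there.

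On the two outer half-cells, $\partial_tY$ equals $\dot x_1$ or $\dot x_N$, and $(\partial_\omega Y)^{-2}=h^2/\ell^2$. Altogether, $\cA(Y)$ exceeds the discrete action by at most $\pi^2h^2/(6\ell^2)\le2h^{4/3}$.
\end{proof}

Define $\zeta_N(\omega)=-\{(N+1)\omega\}$ for $\omega\in[0,1)$, and $\zeta_N(1)=-1$.

\begin{lemma}\label{lem:recon}
Let $\mu$ be a compactly supported probability measure of finite entropy, with density $\rho$. Let $\mu^*\in\{\check\mu,\tilde\mu\}$ have density $\rho^*$.

(i) The function $r=F_{\mu^*}-F_\mu-h\zeta_N(F_\mu)$ satisfies $|r|\le h/2$ and $\sup_x|\int_{-\infty}^xr|\le h\ell$.

(ii) We have $\Ent(\mu^*)\le2\Ent(\mu)$, and $\rho^*\to\rho$ in $L\log L$ as $N\to\infty$.
\end{lemma}

\begin{proof}
(i) The function $F_\mu+h\zeta_N(F_\mu)$ is the distribution function of $h\sum_i\delta_{x_i}$. Hence $r$ goes linearly from $0$ to $h/2$ on the interval to the left of $x_i$, and from $-h/2$ to $0$ on the interval to its right. It vanishes elsewhere. The two integrals are $hl_i^-/8$ and $-hl_i^+/8$. They cancel in consecutive pairs, because $l_i^-=l_i^+$ for $\tilde\mu$ and $l_i^+=l_{i+1}^-$ for $\check\mu$.

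(ii) On the two intervals around $x_i$, which carry mass $h$, we have $\rho^*\le\max(\varrho_{i-1},\varrho_i,h/\ell)$, and $h/\ell\le1$. For $M\ge1$, Jensen's inequality gives $h\log_+(\varrho_i/M)\le\int_{x_i}^{x_{i+1}}\rho\log_+(\rho/M)$. Thus
\[
\int\rho^*\log_+(\rho^*/M)\le2\int\rho\log_+(\rho/M).
\]
Taking $M=1$ gives the entropy bound. Letting $M\to\infty$ gives uniform integrability.

At a point $x$, the value $\rho^*(x)$ is $0$, or $h/\ell$, or a difference quotient $(F_\mu(x_{k+1})-F_\mu(x_k))/g_k$. In the last case $g_k\le\ell$, and $x_k,x_{k+1}$ lie within $2g_k$ of $x$. Hence $\limsup_N\rho^*(x)\le F_\mu'(x)$ wherever $F_\mu$ is differentiable. By uniform integrability, $\int(\rho^*-\rho)_+\to0$. Since the masses converge, $\rho^*\to\rho$ in $L^1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}

The criterion for finiteness follows from Lemma~\ref{lem:formula}. The step functions $X^N(j,\cdot)$ tend to $Q=Q_{\mu_j}$ almost everywhere. They also converge in $L^2$, because monotonicity gives $h\sum_iQ(ih)^2\mathbf 1_{|Q(ih)|>M}\le\int Q^2\mathbf 1_{|Q|>M}$ for all $M>0$.

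\head{Lower bound}
Consider a subsequence along which $J_{N,\eps_N}$ has a finite limit. For the minimizers, set $R^N(t,\omega)=(g_i(t)/h+\eps_N)^{-1}$ with $i=\lceil N\omega\rceil$, and $R^N=0$ if $i=N$. With norms in $L^2((0,1)^2)$,
\[
J_{N,\eps_N}=\tfrac12\|\partial_tX^N\|^2+\tfrac{\pi^2}6\|R^N\|^2.
\]
Along a further subsequence, $X^N\rightharpoonup X$ in $H^1(0,1;L^2)$ and $R^N\rightharpoonup R^\infty$ in $L^2$. For each $t$, the function $X(t)$ is nondecreasing and $X^N(t)\to X(t)$ at its continuity points. Also $X(j)=Q_{\mu_j}$.

The Cauchy--Schwarz inequality gives $\sum_{i=k}^{l-1}(g_i/h+\eps_N)^{-1}\ge h(l-k)^2/(x_l-x_k+\eps_N)$. Integrate this over arbitrary time intervals and apply Fatou's lemma. For almost every $t$ and all rational $0<u<u'<1$, we obtain
\[
\int_u^{u'}R^\infty(t,\omega)\rd\omega\ge\frac{(u'-u)^2}{X(t,u'+)-X(t,u-)}.
\]
Hence $R^\infty\ge1/\partial_\omega X$ almost everywhere, and
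\begin{equation}\label{eq:chain}
J\le\cA(X)\le\tfrac12\|\partial_tX\|^2+\tfrac{\pi^2}6\|R^\infty\|^2\le\lim J_{N,\eps_N}.
\end{equation}

\head{Upper bound}
We may assume that both $\Sigma(\mu_j)$ are finite, so there are no atoms. Then $J_{N,\eps_N}\le J_N\le J(\tilde\mu_0,\tilde\mu_1)/(1-h)$. The function $Q_{\tilde\mu_j}((1-h)\,\cdot)$ is within $\ell$ of $X^N(j,\cdot)$. So in eq.~\eqref{eq:formula} for $(\tilde\mu_0,\tilde\mu_1)$, every term other than $\Sigma$ converges. It remains to prove that $\liminf\Sigma(\tilde\mu)\ge\Sigma(\mu)$ for $\mu=\mu_j$.

Write $Q=Q_\mu$ and $\tilde Q=Q_{\tilde\mu}$. Fatou's lemma handles the contribution of $\log_+$. For $\omega'-\omega>3h$, we have $\tilde Q(\omega')-\tilde Q(\omega)\ge Q(\omega'-h)-Q(\omega+2h)$. Translating the variables gives
\[
\iint_{|\omega-\omega'|>3h}\log_-|\tilde Q(\omega)-\tilde Q(\omega')|\le\iint\log_-|Q(\omega)-Q(\omega')|.
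\]
For $\omega\in\Gamma_i$, we have $|\tilde Q(\omega)-\tilde Q(\omega')|\ge\frac{l_i}h\min(|\omega-\omega'|,\operatorname{dist}(\omega,\partial\Gamma_i))$. So the strip $|\omega-\omega'|\le3h$ contributes at most
\[
Ch^2\sum_i(1+\log_-l_i)\le Ch(1+\log_-\ell)+C\iint_{|\omega-\omega'|\le h}\log_-|Q(\omega)-Q(\omega')|.
\]
Here we used that $|Q(\omega)-Q(\omega')|\le g_i$ on $(ih,(i+1)h)^2$. The right side tends to zero because $\Sigma(\mu)$ is finite. Thus $J_{N,\eps_N}\to J$.

\head{Convergence of the minimizers}
When $J<\infty$, all inequalities in eq.~\eqref{eq:chain} are now equalities. Therefore $X=Z$ and $R^\infty=R$, and both norms converge. We conclude that
\begin{equation}\label{eq:strong}
X^N\to Z\ \text{ in }H^1(0,1;L^2),\qquad R^N\to R\ \text{ in }L^2((0,1)^2).
\end{equation}
This completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:rate}(i)}

Let $M=1+\Ent(\mu_0)+\Ent(\mu_1)$. Apply the inequality $uu'\le u\log_+u+e^{u'}$ with $u=\rho_j(y)$ and $u'=\frac12\log_-|x-y|$. It gives $-\Sigma(\mu_j)\le C_KM$. Since $|I|\le K^2$, we get $J\le C_KM$. Multiplying densities by $1-h$ in eq.~\eqref{eq:J} shows that
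\[
(1-h)^3J\le J\big((1-h)\mu_0,(1-h)\mu_1\big)\le J .
\]
For either reconstruction, $\mu_j^*$ and $(1-h)\mu_j$ have the same mass and are supported in $[-K-1,K+1]$. By Lemma~\ref{lem:recon}, their entropies are at most $2M$ and their distribution functions differ by at most $3h$. Lemma~\ref{lem:stab}(i) and eq.~\eqref{eq:zyg} then give $|J(\mu_0^*,\mu_1^*)-J|\le C_KMh$. Proposition~\ref{prop:sandwich} concludes the proof.\qed

\section{The leading error in the number of particles}\label{sec:exp}

We prove Theorem~\ref{thm:exp}(i). Choose $K$ such that both measures are supported in $[-K+1,K-1]$, and write $F_j=F_{\mu_j}$. Define a finite measure $\lambda$ on $[0,1]$ by
\[
\int f\rd\lambda=\sum_j\int_{-K}^Kf(F_j(x))\,\big(4K+|H\rho_j(x)|\big)\rd x .
\]
On $(0,1)$, the image of Lebesgue measure under $F_j$ is $\mathrm dQ_{\mu_j}$. So $\lambda\ll\mathrm dQ_{\mu_0}+\mathrm dQ_{\mu_1}$ there.

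\subsection{The cost of adding mass}

Let $f$ be Lipschitz on $[0,1]$ with $f(0)=0$. For small $|s|$, let $\mu_j^{f,s}$ have distribution function $F_j+sf(F_j)$. Its density $(1+sf'(F_j))\rho_j$ tends to $\rho_j$ in $L\log L$ as $s\to0$. The next lemma shows that $E(\omega)$ is the marginal cost of adding mass at the quantile $\omega$.

\begin{lemma}\label{lem:deriv}
As $s\to0$, we have $J(\mu_0^{f,s},\mu_1^{f,s})=J+s\int_0^1f'E\rd\omega+O(s^2)$.
\end{lemma}

\begin{proof}
Let $\Phi(\omega)=\omega+sf(\omega)$. The path $Z(t,\Phi^{-1}(\cdot))$ joins $\mu_0^{f,s}$ to $\mu_1^{f,s}$. Its action is
\[
\iint\Big[\frac12(\partial_tZ)^2\Phi'+\frac{\pi^2}6R^2(\Phi')^3\Big]\rd\omega\rd t=J+s\int f'E+O(s^2).
\]
This proves the upper bound for both signs of $s$. Since $\mu_j=\frac12(\mu_j^{f,s}+\mu_j^{f,-s})$, eq.~\eqref{eq:convex} turns the upper bound at $-s$ into the lower bound at $s$.
\end{proof}

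\begin{lemma}\label{lem:E}
The distributional derivative of $E$ satisfies $|\mathrm dE|\le\lambda$ on $(0,1)$. Moreover, $\alpha_\pm\in H^1(0,1)$, and
\[
E(0+)=\frac12\int_0^1\dot\alpha_-^2\rd t,\qquad E(1-)=\frac12\int_0^1\dot\alpha_+^2\rd t .
\]
\end{lemma}

\begin{proof}
If $f(0)=f(1)=0$, then $\mu_j^{f,s}$ and $\mu_j$ have the same mass. Lemmas~\ref{lem:stab}(ii) and~\ref{lem:deriv} give $|\int f'E|\le\int|f|\rd\lambda$. This is the first claim, and it implies that $E$ has one-sided limits.

By reflection, it suffices to treat the left edge. The averages $z_\eta(t)=\eta^{-1}\int_0^\eta Z(t,\omega)\rd\omega$ tend to $\alpha_-(t)$ for every $t\in[0,1]$. They satisfy $\frac12\int\dot z_\eta^2\le\eta^{-1}\int_0^\eta E$. Hence $\alpha_-\in H^1$ and $\frac12\int\dot\alpha_-^2\le E(0+)$.

For the converse, add at each time a mass $s>0$ spread uniformly on $[\alpha_-(t)-\sqrt s,\alpha_-(t)]$. This gives a path between the measures $\nu_j^s=\mu_j+s\,\U[\alpha_-(j)-\sqrt s,\alpha_-(j)]$, so that
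\[
J(\nu_0^s,\nu_1^s)\le J+\frac s2\int_0^1\dot\alpha_-^2\rd t+\frac{\pi^2}6s^2 .
\]
Take $f(\omega)=\min(\omega/\eta,1)$. The measures $\nu_j^s$ and $\mu_j^{f,s}$ both have mass $1+s$. As $s\to0$, the quotient $(F_{\nu_j^s}-F_{\mu_j^{f,s}})/s$ tends boundedly and almost everywhere to $(1-f(F_j))\mathbf 1_{F_j>0}$. Lemmas~\ref{lem:stab}(ii) and~\ref{lem:deriv} give
\[
\frac1\eta\int_0^\eta E\le\frac12\int_0^1\dot\alpha_-^2\rd t+\lambda((0,\eta)).
\]
It remains to let $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exp}(i)}

We claim that, for either reconstruction,
\begin{equation}\label{eq:claim}
\frac{J(\mu_0^*,\mu_1^*)-J}h=-E(1-)-\int_{(0,1)}\zeta_N\rd E+o(1).
\end{equation}
It is enough to prove this along subsequences for which $\zeta_N$ has a weak-$*$ limit $\zeta$ in $L^\infty(\lambda)$.

For $\psi\in L^1(-K,K)$, the image of $\psi\rd x$ under $F_j$ is absolutely continuous with respect to $\lambda$. Hence $\zeta_N(F_j)\to\zeta(F_j)$ weakly-$*$ in $L^\infty(-K,K)$. By Lemma~\ref{lem:recon}(i), $(F_{\mu_j^*}-F_j)/h$ has the same limit.

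The measure $\lambda$ has atoms at $0$ and $1$, so $\zeta(0)=0$ and $\zeta(1)=-1$. Given $\eta>0$, we can therefore choose a Lipschitz $f$ with $f(0)=0$, $f(1)=-1$ and $\int|f-\zeta|\rd\lambda\le\eta$. The measures $\mu_j^*$ and $\mu_j^{f,h}$ both have mass $1-h$. Lemmas~\ref{lem:recon}(ii), \ref{lem:stab}(ii) and~\ref{lem:deriv} give
\[
\limsup_N\Big|\frac{J(\mu_0^*,\mu_1^*)-J}h-\int f'E\Big|\le\eta .
\]
Integration by parts gives $\int f'E=-E(1-)-\int_{(0,1)}f\rd E$. Since $|\mathrm dE|\le\lambda$, the last integral is within $\eta$ of $\int_{(0,1)}\zeta\rd E=\lim_N\int_{(0,1)}\zeta_N\rd E$. Letting $\eta\to0$ proves eq.~\eqref{eq:claim}.

The two bounds in Proposition~\ref{prop:sandwich} thus agree up to $o(h)$. Dividing by $1-h$, we get
\[
J_N=J+h\Big[J-E(1-)+\int_{(0,1)}\{(N+1)\omega\}\rd E\Big]+o(h).
\]
The bracket equals $-b_N$, by Lemma~\ref{lem:E} and the identity $\int_{(0,1)}\mathrm dE=E(1-)-E(0+)$.

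Finally, suppose that each $\rho_j$ is almost everywhere positive on an interval and zero outside it. Then $\mathrm dQ_{\mu_j}$ is absolutely continuous, and so is $\mathrm dE$. Since $\{(N+1)\omega\}$ tends weakly-$*$ to $\frac12$ in $L^\infty(0,1)$, we obtain $b_N\to b$.\qed

\section{Time discretization}\label{sec:time}

In Sections~\ref{sec:twosided} and~\ref{sec:const}, $\rho_0$ and $\rho_1$ are compactly supported and in $L^3$, and $x$ is the minimizer for $J_N$.

\subsection{Two-sided estimate}\label{sec:twosided}

Let $V_N(t)=\frac{\pi^2}{6N}\sum_i\varrho_i(t)^2$. Differentiate twice, sum by parts and use eq.~\eqref{eq:EL}. This gives the discrete convexity identity (compare \cite{DDGR})
\begin{equation}\label{eq:VN}
V_N''=\frac1N\sum_i\Big(\pi^2\dot\varrho_i^2-p_i\frac{\ddot g_i}h\Big)=\frac1N\sum_i\big(\pi^2\dot\varrho_i^2+\ddot x_i^2\big).
\end{equation}
Jensen's inequality on each gap gives $V_N(j)\le\frac{N+1}NV(Q_{\mu_j})$. Therefore
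\begin{equation}\label{eq:budget}
\int_0^1\tau V_N''\rd t=V_N(0)+V_N(1)-2V_N(\tfrac12)\le\frac{N+1}N\sum_jV(Q_{\mu_j})-2V_N(\tfrac12).
\end{equation}

We need some notation for the grid. Let $\Delta_k=[t_{k-1},t_k]$ and $D_T(f)=\sum_k\int_{\Delta_k}(f-\bar f_k)^2$, where $\bar f_k$ is the mean of $f$ on $\Delta_k$. Let $\Lambda_k$ be the hat function at $t_k$, so that $w_k=\int\Lambda_k$ is the trapezoidal weight. We write $\E_k$ and $\Var_k$ for the mean and variance under $\Lambda_k\rd t/w_k$.

Set $\kappa_T(t)=\frac12(t-t_{k-1})(t_k-t)$ on $\Delta_k$. For $t\le\frac12$, the inequality $t+t_{k-1}t_k/t\ge2\sqrt{t_{k-1}t_k}$ gives $\kappa_T(t)/t\le\frac12(\sqrt{t_k}-\sqrt{t_{k-1}})^2=T^{-2}$. By symmetry,
\begin{equation}\label{eq:kappa}
T^2\kappa_T\le\tau .
\end{equation}

\begin{lemma}\label{lem:time}
Let $q_{i,k}$ be the ratio $\min\varrho_i/\max\varrho_i$ on the support of $\Lambda_k$. Then
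\begin{align}
J_N^T-J_N&\le\int_0^1\kappa_TV_N''\rd t-\frac1{2N}\sum_iD_T(\dot x_i),\label{eq:tup}\\
J_N^T-J_N&\ge\frac1{2N}\sum_iD_T(\dot x_i)+\frac{\pi^2}{2N}\sum_{i<N}\sum_kw_k\,q_{i,k}\Var_k(\varrho_i).\label{eq:tlow}
\end{align}
\end{lemma}

\begin{proof}
For eq.~\eqref{eq:tup}, use the affine interpolation of $x$ on the grid. Its kinetic energy is smaller than that of $x$ by exactly $\frac1{2N}\sum D_T(\dot x_i)$. The trapezoidal error for $V_N$ is exactly $\int\kappa_TV_N''$.

For eq.~\eqref{eq:tlow}, let $y$ be any competitor for $J_N^T$, and set $\delta_i=(y_{i+1}-y_i)/h$. Since $\dot y_i$ is constant on each $\Delta_k$,
\[
\frac12\int\dot y_i^2\ge\int\Big(\dot x_i\dot y_i-\frac12\dot x_i^2\Big)+\frac12D_T(\dot x_i).
\]
The arithmetic-geometric mean inequality gives $\frac16\delta^{-2}\ge\frac12r^2-\frac13r^3\delta$ for $r\ge0$. Apply it at time $t_k$ with $r=r_{i,k}=(\E_k\varrho_i^3)^{1/3}$. Since $\delta_i=\sum_k\delta_i(t_k)\Lambda_k$, we get
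\[
\frac{\pi^2}6\sum_kw_k\,\delta_i(t_k)^{-2}\ge\frac{\pi^2}2\sum_kw_kr_{i,k}^2-\int p_i\delta_i .
\]
By eq.~\eqref{eq:EL}, $\sum_i\int(\dot x_i\dot y_i-p_i\delta_i)=\sum_i[\dot x_iy_i]_0^1$. This depends only on the endpoints of $y$. It is therefore equal to its value at $y=x$, namely $\sum_i\int(\dot x_i^2-\frac{\pi^2}3\varrho_i^2)$. Adding the two inequalities, and using $\int\varrho_i^2=\sum_kw_k\E_k\varrho_i^2$, gives
\[
J_N^T\ge J_N+\frac1{2N}\sum_iD_T(\dot x_i)+\frac{\pi^2}{2N}\sum_{i<N}\sum_kw_k\big(r_{i,k}^2-\E_k\varrho_i^2\big).
\]
Finally, with $r=r_{i,k}$,
\[
r^2-\E_k\varrho_i^2=\E_k\Big[(\varrho_i-r)^2\,\frac{r+2\varrho_i}{3r}\Big]\ge q_{i,k}\Var_k(\varrho_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(ii)]
The first estimate follows from Lemma~\ref{lem:time} and eqs.~\eqref{eq:budget} and~\eqref{eq:kappa}.

For the second, we use eq.~\eqref{eq:shift}. Passing from $\mu$ to $\mu^\eps$ increases neither the entropy nor the $L^3$ norm of the density, and $\Ent(\mu_j)\le M_3$. By part (i) and the first estimate, it remains to bound $|J(\mu_0^\eps,\mu_1^\eps)-J|$. In eq.~\eqref{eq:formula}, the second moments and $I$ change by at most $C_K\eps$. With $Q=Q_{\mu_j}$, the inequalities $\log(1+u)\le u$ and Cauchy--Schwarz give
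\[
0\le\Sigma(\mu_j^\eps)-\Sigma(\mu_j)\le2\eps\iint_{\omega<\omega'}\frac1{\omega'-\omega}\int_\omega^{\omega'}\frac{\mathrm du}{Q'(u)}\rd\omega\rd\omega'\le2\log2\;\eps\int\rho_j^2 .
\]
In the last step we used that $\int_0^u\int_u^1(\omega'-\omega)^{-1}\rd\omega'\rd\omega\le\log2$. Since $\int\rho_j^2\le1+M_3$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exp}(ii)}\label{sec:const}

In view of part (i), we must show that $T^2(J_N^T-J_N)\to a$ as $N,T\to\infty$. We first prove that the two terms in eq.~\eqref{eq:VN} converge strongly.

\begin{lemma}\label{lem:second}
We have $\partial_t^2X^N\to\partial_t^2Z$ and $\partial_tR^N\to\partial_tR$ in $L^2(\tau\rd t\rd\omega)$. Moreover,
\[
a_1:=\iint\tau(\partial_t^2Z)^2=\pi^4\iint_\Omega\tau\rho^3(\partial_x\rho)^2,\qquad a_2:=\pi^2\iint\tau(\partial_tR)^2=\pi^2\iint_\Omega\tau\rho^3(\partial_xv)^2 .
\]
\end{lemma}

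\begin{proof}
By eqs.~\eqref{eq:VN} and~\eqref{eq:budget}, both sequences are bounded in $L^2(\tau\rd t\rd\omega)$. By eq.~\eqref{eq:strong}, they converge weakly to the stated limits.

We now use Theorem~\ref{thm:known}(b). The function $F(t,x)=\int_{-\infty}^x\rho(t,\cdot)$ has gradient $(-\rho v,\rho)$. So $(t,x)\mapsto(t,F(t,x))$ is a smooth diffeomorphism from $\Omega$ onto an open set of full measure in $(0,1)^2$. On that set, $\partial_tZ=v$, $\partial_t^2Z=\pi^2\rho\,\partial_x\rho$ and $\partial_tR=-\rho\,\partial_xv$, all evaluated at $(t,Z)$. This gives the formulas for $a_1$ and $a_2$.

Let $\Psi$ be smooth and zero near $0$, and set $P(r)=r\Psi'(r)-\Psi(r)$. Locally in time, $\Psi(\rho)$ and $P(\rho)$ have compact support in $\Omega$. We can therefore integrate by parts, as in \cite{GS}, to get $\frac{\mathrm d}{\mathrm dt}\int\Psi(\rho)=-\int P(\rho)\partial_xv$, and then
\begin{align*}
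\frac{\mathrm d^2}{\mathrm dt^2}\int\Psi(\rho)&=\int\rho P'(\rho)(\partial_xv)^2-\int P(\rho)\,\partial_x(\partial_tv+v\partial_xv)\\
&=\int\rho^2\Psi''(\rho)\big[(\partial_xv)^2+\pi^2(\partial_x\rho)^2\big].
\end{align*}
Let $\Psi''(r)$ increase to $\pi^2r$. By monotone convergence, the continuous function $\mathcal V(t)=V(Z(t))$ satisfies $\mathcal V''=\|\partial_t^2Z\|_2^2+\pi^2\|\partial_tR\|_2^2$ in distributions on $(0,1)$. By the lower semicontinuity of $V$,
\[
a_1+a_2=\mathcal V(0+)+\mathcal V(1-)-2\mathcal V(\tfrac12)\ge\sum_jV(Q_{\mu_j})-2\mathcal V(\tfrac12).
\]
The convex functions $V_N$ tend to $\mathcal V$ in $L^1$ by eq.~\eqref{eq:strong}, so $V_N(\frac12)\to\mathcal V(\frac12)$. Eq.~\eqref{eq:budget} now gives $\limsup\int\tau V_N''\le a_1+a_2$. Together with weak convergence, this implies strong convergence.
\end{proof}

Fix any sequence along which $N,T\to\infty$. Locally uniformly in $(0,1)$, we have $T^2|\Delta_k|^2=8\tau(t_k)(1+o(1))$, and the mean of $\kappa_T$ on $\Delta_k$ is $|\Delta_k|^2/12$. With eq.~\eqref{eq:kappa}, this shows that $T^2\kappa_T/\tau\to\frac23$ weakly-$*$ in $L^\infty$. By Lemma~\ref{lem:second}, $\tau V_N''$ converges in $L^1$. Hence
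\begin{equation}\label{eq:lim1}
T^2\int_0^1\kappa_TV_N''\rd t\longrightarrow\frac23(a_1+a_2).
\end{equation}

Next, let $S\subset(0,1)$ be a compact interval and suppose that $f_N\to f$ in $H^1(S)$. Summing only over cells and hat functions supported in $S$, we have
\begin{equation}\label{eq:scalar}
T^2D_T(f_N)\to\frac23\int_S\tau\dot f^2,\qquad T^2\sum_kw_k\Var_k(f_N)\to\frac43\int_S\tau\dot f^2 .
\end{equation}
For a fixed $C^1$ function this follows from Taylor's formula, since the uniform and hat distributions have variances $|\Delta_k|^2/12$ and $(1+o(1))|\Delta_k|^2/6$. The general case follows by density. Indeed, the Poincar\'e inequality bounds both quadratic forms by $C\int_S\dot f^2$, uniformly in $T$.

By Lemma~\ref{lem:second} and eq.~\eqref{eq:strong}, we can pass to a subsequence such that, for almost every $\omega$, both $\partial_tX^N(\cdot,\omega)$ and $R^N(\cdot,\omega)$ converge in $H^1_{\rm loc}(0,1)$. On compact subintervals of $\{t:R(t,\omega)>0\}$, the ratios $q_{\lceil N\omega\rceil,k}$ then tend uniformly to $1$. Since $R>0$ almost everywhere, eq.~\eqref{eq:scalar} and Fatou's lemma in $\omega$ give
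\[
\liminf\frac{T^2}{2N}\sum_iD_T(\dot x_i)\ge\frac{a_1}3,\qquad\liminf\frac{\pi^2T^2}{2N}\sum_{i,k}w_kq_{i,k}\Var_k(\varrho_i)\ge\frac{2a_2}3 .
\]
Insert these bounds and eq.~\eqref{eq:lim1} into Lemma~\ref{lem:time}. The upper and lower bounds both yield $a_1/3+2a_2/3=a$. The original sequence was arbitrary, so $T^2(J_N^T-J_N)\to a$. The constant $a$ is finite by Lemma~\ref{lem:second}. It is positive because $\rho(t,\cdot)$ is continuous, compactly supported and nonzero.\qed

\subsection{Proof of Corollary~\ref{cor:all}}

Let $\eps=1/N$. The density of $\mu_j^\eps$ is at most $N$. Its entropy is thus at most $\log N$, and the cube of its $L^3$ norm is at most $N^2$. By eq.~\eqref{eq:shift}, Theorem~\ref{thm:rate}(i) and the first estimate of Theorem~\ref{thm:rate}(ii),
\[
|J^T_{N,\eps}(\mu_0,\mu_1)-J(\mu_0^\eps,\mu_1^\eps)|\le C_K\log N/N.
\]
Lemma~\ref{lem:I} gives $|I(\mu_0^\eps,\mu_1^\eps)-I(\mu_0,\mu_1)|\le C_K/N$. Also $h\sum_iy_{i,j}^2=\int x^2\rd\mu_j^\eps+O(C_K/N)$, because $Q_{\mu_j^\eps}^2$ has total variation at most $C_K$.

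It remains to treat $\Sigma$. For $\omega<\omega'$, let $f(\omega,\omega')=\log(Q_{\mu_j^\eps}(\omega')-Q_{\mu_j^\eps}(\omega))$. This function decreases in $\omega$, increases in $\omega'$, and lies between $\log(\eps(\omega'-\omega))$ and $C_K$. For $i<k$, the term $h^2f(ih,kh)$ is at most the integral of $f$ over $\Gamma_i\times\Gamma_{k+1}$. For $k\ge i+2$, it is at least the integral over $\Gamma_{i+1}\times\Gamma_k$.

Each family of squares covers the triangle $\{\omega<\omega'\}$ up to a set of area $O(h)$, on which $\iint|f|\le C_Kh\log N$. The terms with $k=i+1$ obey the same bound in total. So the logarithmic sum in $\widehat I$ is within $C_K\log N/N$ of $\Sigma(\mu_j^\eps)$. We conclude by applying eq.~\eqref{eq:formula} to $(\mu_0^\eps,\mu_1^\eps)$.\qed

\section{The alternative formulation}\label{sec:alt}

Let $\mathrm{Adm}'$ be the set of $Y\in C([0,1]^2)$ that are differentiable in the open square, nondecreasing in $\omega$, and satisfy $Y(j,\cdot)=Q_{\mu_j}$ on $(0,1)$. Set
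\[
J'_\eps=\inf_{Y\in\mathrm{Adm}'}\frac12\int_0^1\!\!\int_0^1\Big[(\partial_tY)^2+\frac{\pi^2}{3(\eps+\partial_\omega Y)^2}\Big]\rd\omega\rd t .
\]
It is conjectured in \cite[Section~3.4]{MM} that $J=J_0'=\lim_{\eps\to0}J'_\eps$ for all compactly supported measures with finite $\Sigma$.

\begin{proposition}\label{prop:alt}
Let $\mu_0,\mu_1$ be compactly supported, with $\Sigma(\mu_0)$ and $\Sigma(\mu_1)$ finite. If both supports are intervals, then $J=J'_0=\lim_{\eps\to0}J'_\eps$. Otherwise $\mathrm{Adm}'$ is empty.
\end{proposition}

Lemma~\ref{lem:lag} gives the version that is valid for all supports.

\begin{proof}
The function $Q_\mu$ is continuous exactly when the support of $\mu$ is an interval. This proves the last claim, and we now assume that both supports are intervals.

Suppose that $Y\in\mathrm{Adm}'$ has finite cost. For almost every $\omega$, the function $Y(\cdot,\omega)$ is everywhere differentiable with an integrable derivative, so it is absolutely continuous. Applying Lemma~\ref{lem:lag} to $Y+\eps\omega$ gives $J(\mu_0^\eps,\mu_1^\eps)\le J_\eps'\le J_0'$. Since $J$ is lower semicontinuous, it remains to show that $J_0'\le J$.

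Let $\varphi$ be a smooth probability density with compact support in $(-1,1)$. For $t\in(\eta,1-\eta)$ and $\omega\in[0,1]$, define
\[
Z^\eta(t,\omega)=\iint Z\big(t+\eta s,\ \eta+(1-2\eta)\omega+\eta u\big)\varphi(s)\varphi(u)\rd s\rd u .
\]
This function is smooth and nondecreasing in $\omega$. It tends to $Z$ in $H^1_{\rm loc}(0,1;L^2)$ as $\eta\to0$. By Jensen's inequality, $V(Z^\eta(t))\le(1-2\eta)^{-3}\int V(Z(t+\eta s))\varphi(s)\rd s$.

Let $(\chi_k)_{k\in\mathbb Z}$ be a locally finite partition of unity on $(0,1)$ by smooth compactly supported functions, and fix $\delta>0$. Choose $\eta_k$, tending to zero as $|k|\to\infty$, so small that
\[
\sum_k\|\chi_k(Z^{\eta_k}-Z)\|_{H^1(0,1;L^2)}\le\delta,\qquad\sum_k\int\chi_kV(Z^{\eta_k})\rd t\le\int V(Z)\rd t+\delta .
\]
Then $Y=\sum_k\chi_kZ^{\eta_k}$ is smooth on $(0,1)\times[0,1]$ and nondecreasing in $\omega$. By the convexity of $V$, $\cA(Y)\le J+O(\delta)$.

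Finally, the operator in Theorem~\ref{thm:known}(b) tends to $\mathsf x_j$ in norm as $t\to j$. By Weyl's inequality, $\|Z(t)-Q_{\mu_j}\|_\infty\to0$. Since $Q_{\mu_j}$ is uniformly continuous and $\eta_k\to0$, also $Y(t)\to Q_{\mu_j}$ uniformly. Hence $Y\in\mathrm{Adm}'$, and letting $\delta\to0$ completes the proof.
\end{proof}

\end{document}
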